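\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{uw}[tw]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\supp}{supp}

\title{On the spectral self-similarity problem for typical smooth flows on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for almost every minimal area-preserving flow with non-degenerate saddles on a closed orientable surface of genus at least two, any two real rescalings with different absolute values are spectrally disjoint. The same holds for the corresponding time automorphisms.
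\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result}
Let $M$ be a closed connected oriented surface of genus $\mathbf g\geq2$ and let $\Sigma\subset M$ consist of $2\mathbf g-2$ points. A smooth closed $1$-form $\omega$ and a smooth positive area form $\Omega$ determine a vector field $W$ by $\iota_W\Omega=\omega$. Its flow $\cT^{\omega,\Omega}$ preserves $\Omega$. We always assume that the zero set of $\omega$ is $\Sigma$, that all zeros are non-degenerate saddles, and that there are no saddle connections. A property holds for \emph{almost every} $\omega$ if it holds whenever the class of $\omega$ lies outside a certain Lebesgue null subset of $H^1(M,\Sigma;\R)$. This is the usual notion of typicality, due to Katok~\cite{Ka}.

For a flow $\cT=\{T_t\}_{t\in\R}$ and $s\neq0$, the \emph{rescaling} $\cT\circ s$ is the flow $\{T_{st}\}_{t\in\R}$. Ku\l aga~\cite{Ku} proved that every surface of genus at least two carries a smooth flow which is not self-similar, that is, not isomorphic to $\cT\circ s$ for any $s\neq\pm1$. We show that almost every flow has a much stronger property.

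\begin{tw}\label{tw:main}
For almost every $\omega$ and every $\Omega$, the flow $\cT=\cT^{\omega,\Omega}$ satisfies the following. For all $s,s'\in\R\setminus\{0\}$ with $|s|\neq|s'|$, the flows $\cT\circ s$ and $\cT\circ s'$ are spectrally disjoint, and so are the automorphisms $T_s$ and $T_{s'}$.
\end{tw}

The exceptional set does not depend on $s$ and $s'$. The condition $|s|\neq|s'|$ is necessary, because every flow is spectrally isomorphic to its inverse.

Positive rescalings are the constant time changes, and the proof applies to all smooth ones. A smooth time change amounts to a change of $\Omega$. Let $\pm\rho_p(\Omega)$, with $\rho_p(\Omega)>0$, be the eigenvalues of the linear part of $W$ at $p\in\Sigma$.

\begin{tw}\label{tw:time}
For almost every $\omega$ and all $\Omega_1,\Omega_2$, the flows $\cT^{\omega,\Omega_1}$ and $\cT^{\omega,\Omega_2}$ are spectrally disjoint unless
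\[
\int_M\Omega_1=\int_M\Omega_2\qquad\text{and}\qquad\sum_{p\in\Sigma}\frac1{\rho_p(\Omega_1)}=\sum_{p\in\Sigma}\frac1{\rho_p(\Omega_2)}.
\]
\end{tw}

Both results follow from Theorem~\ref{tw:special}, which concerns special flows over almost every interval exchange transformation, rotations included.

Let us compare this with earlier work. The self-similarity problem for smooth flows was raised by Fr\k{a}czek and Lema\'nczyk~\cite{FL09}. The examples of~\cite{Ku} come from interval exchanges of periodic type, which form a null set. Danilenko and Ryzhikov~\cite{DR} showed that disjointness of rescalings is generic among abstract flows. Over almost every rotation, Berk and Kanigowski~\cite{BK} obtained spectral disjointness of \emph{rational} rescalings under a roof with one symmetric logarithmic singularity. Disjointness in the sense of Furstenberg for asymmetric singularities was studied by Kanigowski, Lema\'nczyk and Ulcigrai~\cite{KLU}. In genus $\mathbf g\geq2$, Ulcigrai~\cite{Ul} proved that almost every flow in our class is not mixing. Fr\k{a}czek, Kanigowski and Ulcigrai~\cite{FKU} proved that it has singular spectrum and that almost every \emph{pair} of such flows is spectrally disjoint. The pairs in Theorems~\ref{tw:main} and~\ref{tw:time} form a null set of pairs.

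The closest result is that of Berk and Ulcigrai~\cite[Theorem~1.1]{BU}: for almost every flow in our class, rational rescalings with different absolute values are disjoint in the sense of Furstenberg. They ask whether spectral disjointness holds, at least in genus two. Since spectral disjointness implies disjointness, Theorem~\ref{tw:main} contains their theorem. It answers their question in every genus and removes the rationality assumption. Theorem~\ref{tw:special} also removes that assumption from~\cite[Theorem~1.1]{BK}. We make no claim about the particular flows constructed in~\cite{Ku}, and we do not decide whether a typical flow is isomorphic to its inverse.

\subsection{Outline of the proof}
We represent the flow as a special flow over an interval exchange transformation, under a roof with symmetric logarithmic singularities. We then find Rokhlin towers of intervals which almost fill the base and almost close up. Let $a_n$ be the time needed to climb the $n$-th tower. For each positive integer $k$, the Koopman operators at times $ka_n$ converge weakly to an integral operator. This operator acts at the frequency $\xi$ as multiplication by an explicit number $\Phi(k\xi\kappa)$. The use of such limits for smooth flows goes back to Fr\k{a}czek and Lema\'nczyk, see~\cite{FL05}.

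These limits depend only on $k\xi$, so by themselves they do not distinguish rescalings. The new ingredient is an upper bound at the times $ua_n$ with $u$ \emph{not} an integer. Short horizontal segments are sheared along the flow, by an amount which depends on their height in the tower. We bound the correlations at frequency $\xi$ by an average, over this height, of absolute values of oscillatory integrals. In a suitable limit the bound takes the form $\int_0^1|\Phi(z(w))|\,dw$, where $z$ is the boundary function of a holomorphic function on the disc with value $u\xi\kappa$ at the centre. Up to an exponentially small error, $|\Phi|^2$ is harmonic. Strict concavity of the square root therefore makes the bound smaller than $|\Phi(u\xi\kappa)|$ when $u$ is large and stays away from the integers. This is incompatible with a common part of the spectra of two rescalings.

To construct the towers we let a translation surface degenerate to a torus. Three ideas in this part come from earlier work. Cancellations between the two sides of the singularities are derived from polynomial deviation of ergodic averages in~\cite{Ul}. They are combined with rigidity through the product structure of the renormalization in~\cite{FKU}. A degeneration to a torus with a direction of bounded type is used in~\cite{BU}. There the direction of bounded type is that of the flow, while here it is the transverse one.

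\subsection{Organization of the paper}
Section~\ref{se:def} fixes notation and introduces \emph{lattice orbits}, our condition on the base transformation. Section~\ref{se:rep} describes the special representation. In Section~\ref{se:ineq} we prove an inequality which holds on any common part of two spectra (Theorem~\ref{tw:ineq}). In Section~\ref{se:lattice} we show that almost every interval exchange has lattice orbits (Theorem~\ref{tw:lattice}). In Section~\ref{se:end} we analyse the inequality and deduce the main results.

\section{Definitions}\label{se:def}
We write $|A|$ for the Lebesgue measure of $A\subset\R$, $\{u\}$ for the fractional part of $u$, and $\ii$ for the imaginary unit.

\subsection{Spectral disjointness}
Let $\cT=\{T_t\}_{t\in\R}$ be a measurable measure-preserving flow on a standard probability space $(X,\mu)$. The \emph{spectral measure} $\sigma_G$ of $G\in L^2(X,\mu)$ is defined by
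\[
\widehat\sigma_G(t)=\int_\R e^{\ii t\xi}\,d\sigma_G(\xi)=\langle G\circ T_t,G\rangle.
\]
By the \emph{maximal spectral type} $\sigma$ of $\cT$ we mean that of its action on functions of zero mean. Every finite measure $\nu\ll\sigma$ is the spectral measure of some function. Complex conjugation shows that the class of $\sigma$ is invariant under $\xi\mapsto-\xi$. Two flows, or two automorphisms, are \emph{spectrally disjoint} if their maximal spectral types are mutually singular. The image of a measure $\nu$ under $\xi\mapsto\xi+b$ is denoted by $\nu*\delta_b$.

\subsection{Interval exchange transformations}
An \emph{interval exchange transformation} (IET) $T$ of $r\geq2$ intervals is a bijection of $[0,1)$ which is a translation on each interval $[\beta_l,\beta_{l+1})$, where $0=\beta_0<\dots<\beta_r=1$. It is given by the vector $\lambda$ of lengths and the pair $\bpi=(\pi_0,\pi_1)$ of orders of the intervals before and after the exchange. The pair is \emph{irreducible} if for no $1\le k<r$ do the first $k$ intervals in the two orders form the same set. \emph{Almost every IET} means every irreducible $\bpi$ and Lebesgue almost every $\lambda$. Almost every IET is ergodic~\cite{Ma,Ve}.

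For an exchange $S$ of an interval $J$ we define the \emph{discrepancy}
\[
\Disc_N(S)=\sup_{x,A}\left|\#\{0\leq i<N: S^ix\in A\}-N\frac{|A|}{|J|}\right|,
\]
where $x\in J$ and $A$ is a subinterval of $J$. Koksma's inequality~\cite{KN} says that a Birkhoff sum of length $N$ of a function $\phi$ with zero mean is at most $\operatorname{Var}(\phi)\Disc_N(S)$ in absolute value.

\subsection{Lattice orbits}
\begin{df}\label{df:lattice}
Let $\alpha\in(0,1)$ be irrational. An IET $T$ has \emph{lattice orbits of slope $\alpha$} if there are points $x_n$, integers $h_n\to\infty$ and constants $K>0$, $\eta\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] $\delta_n:=h_n(T^{h_n}x_n-x_n)\to0$.
\item[(ii)] $\liminf_{n}h_n\min_{0\leq i<i'<h_n}|T^ix_n-T^{i'}x_n|\geq1$.
\item[(iii)] For all $n$, all $0\leq m\leq h_n$ and all intervals $A\subset[0,1)$,
\[
\big|\#\{0\leq i<m:T^ix_n\in A\}-m|A|\big|\leq K(1+h_n|A|)^{1-\eta}.
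\]
\item[(iv)] Let $\beta\in\{\beta_0,\dots,\beta_r\}$. Label the points $T^ix_n$, $0\leq i<h_n$, from left to right by consecutive integers, giving negative labels exactly to the points smaller than $\beta$. Let $i_n(j)$ be the time $i$ of the point labelled $j$. Then for each $j\in\Z$ (with $j\geq0$ if $\beta=0$, and $j<0$ if $\beta=1$),
\[
h_n(T^{i_n(j)}x_n-\beta)\to j+\tfrac12,\qquad \frac{i_n(j)}{h_n}\to v_j:=\{\tfrac12-j\alpha\}.
\]
\end{itemize}
\end{df}

\subsection{Special flows}
\begin{df}\label{df:roof}
A function $f$ with $\inf f>0$ is a \emph{symmetric logarithmic roof} over $T$ if there are constants $c_l^+,c_{l+1}^-\geq0$, $0\leq l<r$, such that
\[
f(x)+c_l^+\log(x-\beta_l)+c_{l+1}^-\log(\beta_{l+1}-x),\qquad x\in(\beta_l,\beta_{l+1}),
\]
extends to an absolutely continuous function on $[\beta_l,\beta_{l+1}]$ for each $l$, and
\[
C(f):=\sum_lc_l^+=\sum_lc_{l+1}^->0.
\]
\end{df}
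For such a roof put
\[
\bar f=\int_0^1f\,dx,\quad D(f)=\lim_{\varepsilon\to0^+}\sum_{l=0}^{r-1}\big(f(\beta_{l+1}-\varepsilon)-f(\beta_l+\varepsilon)\big),\quad\kappa(f)=C(f)-\frac{\ii}{\pi}D(f).
\]
The limit exists because the singularities are symmetric.

Let $f^{(m)}$, $m\in\Z$, be the cocycle generated by $f$, so that $f^{(m)}=\sum_{0\le i<m}f\circ T^i$ for $m\geq0$. The \emph{special flow} $T^f$ acts on $X^f=\{(x,t):0\leq t<f(x)\}$ by
\[
T^f_\tau(x,t)=(T^mx,\,t+\tau-f^{(m)}(x)),\quad\text{where }f^{(m)}(x)\leq t+\tau<f^{(m+1)}(x).
\]
It preserves the probability measure $\mu=dx\,dt/\bar f$, and it is ergodic if $T$ is. For $s>0$ the flow $T^f\circ s$ is isomorphic to $T^{f/s}$.

\section{Representation as a special flow}\label{se:rep}
We use the following standard construction, see~\cite{Ko,Ul} and~\cite[\S2.1]{BU}. There is an arc in $M\setminus\Sigma$, transverse to the flow and depending only on $\omega$, on which the first return map is an exchange of $4\mathbf g-3$ intervals with an irreducible pair. Here the arc is parametrized by integrating $\omega$, and the lengths of the intervals are the periods of $\omega$ on a basis of $H_1(M,\Sigma;\Z)$. Let $L$ be the length of the arc and let $T$ be the return map rescaled to $[0,1)$. There are countably many bases, so a property of almost every IET holds for $T$ for almost every $\omega$. This is not vacuous: real parts of abelian differentials with simple zeros realize an open set of classes, and they have no saddle connections when their periods are rationally independent.

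The flow $\cT^{\omega,\Omega}$ is isomorphic to $T^f$, where $f$ is the return time. This function is a symmetric logarithmic roof, and
\begin{equation}\label{eq:invariants}
\bar f=\frac1L\int_M\Omega,\qquad C(f)=\sum_{p\in\Sigma}\frac2{\rho_p(\Omega)}.
\end{equation}
We recall why. Near $p\in\Sigma$ choose coordinates with $\omega=d(xy)$ and $\Omega=V\,dx\wedge dy$, $V>0$. Then $\rho_p=1/V(0,0)$. Write $V=V(0,0)+xV_1(x)+yV_2(y)+xyV_3(x,y)$ with smooth $V_1,V_2,V_3$. The orbit $xy=h$ crosses a small square $[0,c]^2$ in time
\[
\int_{h/c}^cV\Big(x,\frac hx\Big)\frac{dx}x=\frac1{\rho_p}\log\frac{c^2}h+\int_{h/c}^c(V_1+V_2)(x)\,dx+h\int_{h/c}^cV_3\Big(x,\frac hx\Big)\frac{dx}x.
\]
The last two terms have derivative $O(|\log h|)$ as $h\to0^+$, so they are absolutely continuous. The other three quadrants are treated in the same way. Two quadrants have $xy>0$ and two have $xy<0$. Hence $p$ contributes $2/\rho_p$ to each of the two sums in Definition~\ref{df:roof}.

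\section{An inequality on the common part of two spectra}\label{se:ineq}

\subsection{Main result and outline of the proof}
For $z\in\mathbb C$ and $\theta\in[0,1)$ put
\begin{align*}
\Phi(z)&=\int_{-1/2}^{1/2}(\cos\pi y)^{\ii\re z}\,e^{\ii\pi y\im z}\,dy,\\
\chi_\theta(w)&=\mathbf 1_{[0,\theta)}(w)-\theta+\frac{\ii}{\pi}\log\left|\frac{\sin\pi w}{\sin\pi(w-\theta)}\right|,\qquad w\in[0,1)=\R/\Z.
\end{align*}
The function $\im\chi_\theta$ is the conjugate function of $\re\chi_\theta$: its $m$-th Fourier coefficient is that of $\re\chi_\theta$ multiplied by $-\ii\operatorname{sgn}m$. Thus $\chi_\theta$ belongs to the Hardy space $H^2$ and has zero mean. Note that $\chi_0=0$. For a symmetric logarithmic roof $f$, $\xi\in\R$ and $u>0$ define
\[
B_f(\xi,u)=\int_0^1\big|\Phi\big(u\xi\kappa(f)+\xi C(f)\chi_{\{u\}}(w)\big)\big|\,dw.
\]

\begin{tw}\label{tw:ineq}
Let $T$ be an ergodic IET which has lattice orbits of arbitrarily small slopes. Let $f_1,f_2$ be symmetric logarithmic roofs over $T$, let $\sigma_1,\sigma_2$ be the maximal spectral types of $T^{f_1},T^{f_2}$, and put $s=\bar f_1/\bar f_2$. Then $\sigma_1$ and $\sigma_2$ have no atoms. If $b\in\R$ and $\nu$ is a probability measure with $\nu\ll\sigma_2$ and $\nu*\delta_b\ll\sigma_1$, then
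\begin{equation}\label{eq:ineq}
\big|\Phi\big(k(\xi+b)\kappa(f_1)\big)\big|\leq B_{f_2}(\xi,ks)
\end{equation}
for all $\xi\in\supp\nu$ and all integers $k\geq1$.
\end{tw}

We first compute the limit shape of the Birkhoff sums on the towers built around lattice orbits (Lemma~\ref{lm:sums}). Next we show that the position in the tower is asymptotically independent of any fixed observable (Lemma~\ref{lm:indep}). This gives the limit of the correlations after a whole number of turns (Lemma~\ref{lm:whole}) and a bound at intermediate times (Lemma~\ref{lm:bound}). Finally we let the slope tend to zero (Lemma~\ref{lm:slope}).

\subsection{Technical details}
Fix an ergodic IET $T$, lattice orbits of slope $\alpha$ and a symmetric logarithmic roof $f$. Write $C,D,\kappa$ for $C(f),D(f),\kappa(f)$, and $\varphi_t=T^f_t$. We often write $h$ for $h_n$.

By (ii) and (iv) there are intervals $Y_n=(-\frac12+\varepsilon_n,\frac12-\varepsilon_n)$, with $\varepsilon_n\to0^+$, such that the \emph{levels}
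\[
T^ix_n+Y_n/h,\qquad0\leq i<h,
\]
are pairwise disjoint and contain none of $\beta_0,\dots,\beta_r$. They form a Rokhlin tower whose measure tends to $1$. Put $x_n(y)=x_n+y/h$. By (i),
\begin{equation}\label{eq:turns}
T^{kh+i}x_n(y)=T^ix_n+\frac{y+k\delta_n}h\qquad(k\geq0,\ 0\leq i<h),
\end{equation}
provided that $y$ and $y+k\delta_n$ belong to $Y_n$.

For $|y|<\frac12$, $v\geq0$ and $N\geq1$ let
\[
F^N(y,v)=Dvy-C\sum_{j=-N}^{N-1}\#\big([0,v)\cap(v_j+\Z)\big)\log\Big(1+\frac y{j+1/2}\Big).
\]
The set $E=\bigcup_j(v_j+\Z)$ is countable and contains no integer.

\begin{lm}\label{lm:sums}
The functions $F^N$ converge, uniformly for bounded $v$, to a function $F$ which is continuous at every $(y,v)$ with $v\notin E$. Moreover,
\[
\psi(y):=F(y,1)=Dy-C\log\cos\pi y.
\]
If $y_n\to y\in(-\frac12,\frac12)$, $m_n\geq0$ and $m_n/h_n\to v\in[0,\infty)\setminus E$, then
\begin{equation}\label{eq:sums}
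f^{(m_n)}(x_n(y_n))-f^{(m_n)}(x_n)\to F(y,v).
\end{equation}
\end{lm}
\begin{proof}
For $0\leq m\leq h$ and $y\in Y_n$ put
\[
F_n(y,m)=\sum_{0\le i<m}\big(f(T^ix_n+y/h)-f(T^ix_n)\big).
\]
Assume first that $m_n\leq h_n$. We claim that
\begin{equation}\label{eq:claim}
\limsup_{n\to\infty}|F_n(y_n,m_n)-F^N(y,v)|=O(N^{-\eta}),
\end{equation}
with a constant independent of $y$, $v$ and $N$.

Fix $\varrho>0$ smaller than the lengths of all exchanged intervals. Let $L(x)=\log(\varrho/x)$ for $0<x<\varrho$, and $L(x)=0$ otherwise. Then
\[
f(x)=\sum_lc_l^+L(x-\beta_l)+\sum_lc_{l+1}^-L(\beta_{l+1}-x)+g(x),
\]
where $g$ is absolutely continuous on each exchanged interval, $g'\in L^1$ and $\int_0^1g'=D$.

The contribution of $g$ to $F_n(y_n,m_n)$ is
\[
\sum_{i<m_n}\int_{T^ix_n}^{T^ix_n+y_n/h}g'(x)\,dx.
\]
The levels are disjoint, so this is a functional of $g'\in L^1$ of norm at most $1$. By (iii), its value on the indicator of an interval $A$ tends to $vy|A|$. By density of step functions, the contribution of $g$ tends to $Dvy$.

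Now consider $L(x-\beta)$ with $\beta=\beta_l$, and put $d_i=h(T^ix_n-\beta)$. The terms with $d_i<0$ or $d_i>\varrho h+1$ vanish. There are $O(1)$ terms with $|d_i-\varrho h|\leq1$, each of size $O(1/h)$. Every other term equals $-\log(1+y_n/d_i)$. By (iv), and because $v\notin E$, the sum of the terms with $0<d_i\leq N$ tends to
\[
-\sum_{j=0}^{N-1}\mathbf 1_{[0,v)}(v_j)\log\Big(1+\frac y{j+1/2}\Big).
\]
For $d_i>N$ the term is $-y_n/d_i+O(d_i^{-2})$, and these errors add up to $O(1/N)$ by (ii). By (iii),
\[
\#\{i<m_n:0<d_i\leq R\}=\frac{m_n}hR+O(R^{1-\eta})\qquad(1\leq R\leq\varrho h).
\]
Summation by parts shows that the terms with $d_i>N$ contribute
\[
-y_n\frac{m_n}h\log\frac{\varrho h}N+O(N^{-\eta})+o(1).
\]
The function $L(\beta-x)$ is handled in the same way. It yields the terms with $-N\leq j<0$, and the same logarithm with the opposite sign. As $\sum c_l^+=\sum c_{l+1}^-=C$, the logarithms cancel. This proves~\eqref{eq:claim}.

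It follows that $|F^N-F^{N'}|=O(N^{-\eta})$ for $N'>N$ and $v\in[0,1]\setminus E$. By left continuity in $v$, this holds for all $v\in[0,1]$. Since $F^N(y,v+1)=F^N(y,v)+F^N(y,1)$, we obtain the uniform convergence, and with it the continuity statement. The formula for $\psi$ is the product formula for the cosine.

For $m_n\leq h_n$, \eqref{eq:sums} follows from~\eqref{eq:claim}. In general we may pass to a subsequence on which $m_n=kh+m_n'$, with $k$ fixed and $0\leq m_n'<h$. By~\eqref{eq:turns}, the left side of~\eqref{eq:sums} equals
\[
\sum_{0\le l<k}\big(F_n(y_n+l\delta_n,h)-F_n(l\delta_n,h)\big)+F_n(y_n+k\delta_n,m_n')-F_n(k\delta_n,m_n').
\]
This tends to $kF(y,1)+F(y,v-k)=F(y,v)$.
\end{proof}

Let $W_n\subset X^f$ be the set of points lying above the tower. Then $\mu(W_n)\to1$. Put $Z=(-\frac12,\frac12)\times[0,1)$ and define $\Pi_n\colon W_n\to Z$ by
\[
\Pi_n(T^ix_n+y/h,\,t)=(y,\,i/h).
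\]

\begin{lm}\label{lm:indep}
Let $(z,p)\mapsto H_z(p)$ be a bounded Borel function on $Z\times X^f$. Assume that $z\mapsto H_z$ is continuous in the supremum norm at Lebesgue almost every $z$. Then for every real sequence $(t_n)$,
\[
\int_{W_n}H_{\Pi_n(p)}(\varphi_{t_n}p)\,d\mu(p)\to\int_Z\int_{X^f}H_z\,d\mu\,dz.
\]
In particular, the distribution of $\Pi_n$ tends to the Lebesgue measure on $Z$.
\end{lm}
\begin{proof}
Let $\phi$ be continuous with compact support in the interior of $Z$. Put $\phi_n=\phi\circ\Pi_n$ on $W_n$ and $\phi_n=0$ elsewhere. This function depends only on $x$, and
\[
\sup|\phi_n\circ T-\phi_n|\to0,\qquad\int_0^1\phi_n\,dx\to\int_Z\phi.
\]
Every weak-$*$ limit point of $(\phi_n)$ in $L^\infty([0,1))$ is $T$-invariant, hence equal to the constant $\int_Z\phi$. Testing against $f$ gives $\int\phi_n\,d\mu\to\int_Z\phi$. Since $\inf f>0$, we also have $\|\phi_n\circ\varphi_t-\phi_n\|_\infty\to0$ for each $t$. So every weak-$*$ limit point of $(\phi_n\circ\varphi_{-t_n})$ is invariant under the flow, and equals $\int_Z\phi$. This proves the lemma for functions of the form $\phi(z)H(p)$.

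In general, fix $\varepsilon>0$ and take a compact set of continuity points, of measure greater than $1-\varepsilon$, in the interior of $Z$. A partition of unity on this set gives finitely many functions $\phi^l\geq0$ as above and points $z_l$ such that $\sum\phi^l\leq1$, $\int\sum\phi^l>1-\varepsilon$, and $\sup|H_z-H_{z_l}|<\varepsilon$ for $z\in\supp\phi^l$. Then
\[
\Big|H_z-\sum_l\phi^l(z)H_{z_l}\Big|\leq\varepsilon+\Big(1-\sum_l\phi^l(z)\Big)\sup|H|.
\]
It remains to apply the first case and let $\varepsilon\to0$.
\end{proof}

\begin{uw}\label{uw:tools}
In the next two proofs, $o(1)$ applied to a random quantity means convergence to zero in probability. We use two elementary facts.

(a) Let random vectors $\zeta_n$ converge in distribution to $\zeta$. Suppose that for almost every value $z$ of $\zeta$ we have $g_n(z_n)\to0$ whenever values $z_n$ of $\zeta_n$ tend to $z$, also along subsequences. Then $g_n(\zeta_n)=o(1)$. This is the extended continuous mapping theorem. It allows us to apply~\eqref{eq:sums} with random $y_n$ and $m_n$.

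(b) Let $\mathcal G$ be the space of continuous functions with compact support in $\{(x,t):x\neq\beta_l\text{ for all }l,\ 0<t<f(x)\}$, extended by zero. It is dense in $L^2(X^f,\mu)$. For $G\in\mathcal G$ we have
\[
G(\varphi_\tau(x,0))=\sum_{m\in\Z}G(T^mx,\tau-f^{(m)}(x)),
\]
and only boundedly many $m$ matter when $\tau$ is bounded. This function is uniformly continuous in $\tau$, uniformly in $x$. It is also jointly continuous at $(x,\tau)$ for all $x$ outside a countable set. Consequently, let $X_n$ be random points of $[0,1)$ with densities at most $f/\bar f$, and let $\tau_n$ be a tight sequence of random times. If $X_n'=X_n+o(1)$ and $\tau_n'=\tau_n+o(1)$, then
\[
G(\varphi_{\tau_n'}(X_n',0))=G(\varphi_{\tau_n}(X_n,0))+o(1).
\]
\end{uw}

Put $a_n=f^{(h_n)}(x_n)$. The next lemma is a variant of the weak limit theorem of~\cite{FL05}.

\begin{lm}\label{lm:whole}
We have $a_n/h_n\to\bar f$. For every $G\in L^2(X^f,\mu)$ and every integer $k\geq1$,
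\[
\widehat\sigma_G(ka_n)\to\int_\R\Phi(k\xi\kappa)\,d\sigma_G(\xi).
\]
\end{lm}
\begin{proof}
Let $p=(x,t)$ have distribution $\mu$. With probability tending to $1$, we have $x=T^ix_n(y)$ with $0\le i<h$ and $y,\,y+k\delta_n\in Y_n$. By~\eqref{eq:turns}, $T^{kh}x=x+k\delta_n/h$ and
\[
f^{(kh)}(x)=\sum_{0\le l<k}f^{(h)}(x_n(y+l\delta_n))+f^{(i)}(x_n(y+k\delta_n))-f^{(i)}(x_n(y)).
\]
Lemma~\ref{lm:sums} gives $f^{(kh)}(x)=ka_n+k\psi(y)+o(1)$. The first assertion now follows from the ergodic theorem.

For the second we may assume that $G\in\mathcal G$. Since
\[
\varphi_{ka_n}p=\varphi_{t-k\psi(y)+o(1)}(T^{kh}x,0),
\]
Remark~\ref{uw:tools}(b) gives $G(\varphi_{ka_n}p)=G(\varphi_{-k\psi(y)}p)+o(1)$. Apply Lemma~\ref{lm:indep} with $t_n=0$ and $H_{(y,v)}=(G\circ\varphi_{-k\psi(y)})\overline G$. We obtain
\[
\widehat\sigma_G(ka_n)\to\int_\R\int_{-1/2}^{1/2}e^{-\ii k\xi\psi(y)}\,dy\,d\sigma_G(\xi),
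\]
and the inner integral is $\Phi(k\xi\kappa)$.
\end{proof}

For $u>0$ put
\[
\Psi_{\alpha,u}(y,v)=F(y,v+u)-F(y,v),\qquad\Theta_{\alpha,u}(\xi,v)=\left|\int_{-1/2}^{1/2}e^{-\ii\xi\Psi_{\alpha,u}(y,v)}\,dy\right|.
\]

\begin{lm}\label{lm:bound}
If $t_n/h_n\to u\bar f$ with $u>0$, then for every $G\in L^2(X^f,\mu)$,
\[
\limsup_{n\to\infty}|\widehat\sigma_G(t_n)|\leq\|G\|_2\int_0^1\left(\int_\R\Theta_{\alpha,u}(\xi,v)^2\,d\sigma_G(\xi)\right)^{1/2}dv.
\]
\end{lm}
\begin{proof}
Write $\Psi=\Psi_{\alpha,u}$. For $z=(y',v)\in Z$ define
\[
G_z=\int_{-1/2}^{1/2}G\circ\varphi_{\Psi(y',v)-\Psi(y,v)}\,dy.
\]
By the spectral theorem, the right side of the asserted inequality equals $\|G\|_2\int_Z\|G_z\|_2\,dz$. Both sides are continuous in $G\in L^2$, so we may assume that $G\in\mathcal G$.

\emph{Step 1: a pair of nearby points.} Consider the triples $(x,x',t)$ such that $x$ and $x'$ lie in the same level and $0\leq t<\min(f(x),f(x'))$. Give this set the measure
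\[
\mathbb P_n=\frac h{|Y_n|\bar f}\,dx\,dx'\,dt.
\]
Write $p=(x,t)$, $p'=(x',t)$, $x=T^ix_n(y)$, $x'=T^ix_n(y')$ and $v=i/h$. The distribution of $p$ is at most $\mu$. The distribution of $(p',y)$ is at most the product of $\mu$ and the normalized Lebesgue measure on $Y_n$. The total mass of $\mathbb P_n$ tends to $1$, because $\mu(W_n)\to1$, the levels shrink, and $f$ is continuous off a finite set. Hence the distribution of $(p',y)$ tends to $\mu\otimes dy$ in total variation. By Lemma~\ref{lm:indep}, the triple $(y,y',v)$ is asymptotically uniformly distributed.

\emph{Step 2: shearing.} Write $\varphi_{t_n}p=(T^mx,t^*)$, where $t^*=t+t_n-f^{(m)}(x)$. By the ergodic theorem, $m/h=u+o(1)$. So~\eqref{eq:turns} gives $T^mx'=T^mx+o(1)$. We have $f^{(m)}(x)=f^{(i+m)}(x_n(y))-f^{(i)}(x_n(y))$, and likewise for $x'$. Lemma~\ref{lm:sums} therefore gives
\[
f^{(m)}(x')-f^{(m)}(x)=\Delta+o(1),\qquad\Delta:=\Psi(y',v)-\Psi(y,v).
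\]
Thus $\varphi_{t_n+\Delta}p'=\varphi_{t^*+o(1)}(T^mx',0)$. The distribution of $(T^mx,t^*)$ is at most $\mu$, so Remark~\ref{uw:tools}(b) yields
\[
G(\varphi_{t_n}p)=G(\varphi_{t_n+\Delta}p')+o(1).
\]
Also $G(p)=G(p')+o(1)$. Integrating with respect to $\mathbb P_n$, and using Step~1 to integrate out $y$, we get
\begin{equation}\label{eq:average}
\widehat\sigma_G(t_n)=\int_{W_n}G_{\Pi_n(p')}(\varphi_{t_n}p')\,\overline{G(p')}\,d\mu(p')+o(1).
\end{equation}

\emph{Step 3: the estimate.} The map $z\mapsto G_z$ is continuous in the supremum norm at each $z=(y',v)$ with $v,v+u\notin E$. Fix $\varepsilon>0$ and put $q(z)=\|G_z\|_2+\varepsilon$. By the Cauchy--Schwarz inequality, the squared modulus of the integral in~\eqref{eq:average} is at most
\[
\int_{W_n}\frac{|G_{\Pi_n(p')}(\varphi_{t_n}p')|^2}{q(\Pi_n(p'))}\,d\mu(p')\cdot\int_{W_n}q(\Pi_n(p'))\,|G(p')|^2\,d\mu(p').
\]
By Lemma~\ref{lm:indep}, the first factor tends to $\int_Z\|G_z\|_2^2/q(z)\,dz\leq\int_Zq$, and the second tends to $\|G\|_2^2\int_Zq$. Let $\varepsilon\to0$.
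\end{proof}

\begin{lm}\label{lm:slope}
Let $\alpha\to0$ through slopes of lattice orbits of $T$. Then for all $\xi\in\R$ and $u>0$,
\[
\int_0^1\Theta_{\alpha,u}(\xi,v)\,dv\to B_f(\xi,u).
\]
\end{lm}
\begin{proof}
Put $\chi=\chi_{\{u\}}$ and $n_u(w)=\#([0,u)\cap(w+\Z))=u+\re\chi(w)$. With $w=\frac12-v$ we have
\[
\Psi_{\alpha,u}(y,v)=Duy-C\sum_{j\in\Z}n_u(w-j\alpha)\log\Big(1+\frac y{j+1/2}\Big).
\]
All series over $j$ are limits of sums over $-N\leq j<N$. This one converges uniformly, by Lemma~\ref{lm:sums}. Its $m$-th Fourier coefficient in $w$ is therefore $\widehat n_u(m)M_y(\{-m\alpha\})$, where
\[
M_y(\vartheta)=\sum_je^{2\pi\ii j\vartheta}\log\Big(1+\frac y{j+1/2}\Big).
\]
We have $M_y(0)=\log\cos\pi y$. For $0<\vartheta<1$ and $0<a<1$, the Fourier expansion of $\vartheta\mapsto e^{-2\pi\ii a\vartheta}$ gives
\[
\sum_j\frac{e^{2\pi\ii j\vartheta}}{j+a}=\frac{\pi e^{\ii\pi a(1-2\vartheta)}}{\sin\pi a}.
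\]
By summation by parts the convergence is locally uniform in $a$. Integrating, we find
\[
M_y(\vartheta)=\int_0^y\frac{\pi e^{\ii\pi(1/2+t)(1-2\vartheta)}}{\cos\pi t}\,dt\qquad(0<\vartheta<1).
\]
For fixed $y$ this function is bounded. It tends to $\log\cos\pi y+\ii\pi y$ as $\vartheta\to0^+$, and to $\log\cos\pi y-\ii\pi y$ as $\vartheta\to1^-$. Hence, for each $m\in\Z$,
\[
M_y(\{-m\alpha\})\to\log\cos\pi y-\ii\pi y\operatorname{sgn}m.
\]
By Parseval's identity, for each $y$ we have in $L^2(dw)$
\[
\Psi_{\alpha,u}\to Duy-C\big(u+\re\chi(w)\big)\log\cos\pi y-\pi Cy\im\chi(w).
\]
In particular the convergence holds in measure in $(y,w)$. If $\Psi$ denotes the limit, then $\int e^{-\ii\xi\Psi}\,dy=\Phi(u\xi\kappa+\xi C\chi(w))$. The lemma follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tw:ineq}]
Let $f$ be $f_1$ or $f_2$. By ergodicity, the maximal spectral type of $T^f$ has no atom at $0$. An atom at $\xi\neq0$ would give an eigenfunction, and Lemma~\ref{lm:whole} would give $|\Phi(\xi\kappa(f))|=1$. This is impossible, since the continuous function $e^{-\ii\xi\psi}$ is not constant.

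Let $\xi\in\supp\nu$ and let $\nu_\varepsilon$ be the normalized restriction of $\nu$ to $(\xi-\varepsilon,\xi+\varepsilon)$. Choose unit vectors $G_1\in L^2(X^{f_1})$ and $G_2\in L^2(X^{f_2})$ with spectral measures $\nu_\varepsilon*\delta_b$ and $\nu_\varepsilon$. Then $|\widehat\sigma_{G_1}|=|\widehat\sigma_{G_2}|$.

Fix lattice orbits of slope $\alpha$ and put $t_n=kf_1^{(h_n)}(x_n)$. Then $t_n/h_n\to k\bar f_1=ks\bar f_2$. Apply Lemma~\ref{lm:whole} to $G_1$, and Lemma~\ref{lm:bound} to $G_2$ with $u=ks$. With $\Theta$ defined by means of $f_2$, we obtain
\[
\left|\int\Phi\big(k(\xi'+b)\kappa(f_1)\big)\,d\nu_\varepsilon(\xi')\right|\leq\int_0^1\left(\int\Theta_{\alpha,ks}(\xi',v)^2\,d\nu_\varepsilon(\xi')\right)^{1/2}dv.
\]
Both inner integrands are continuous in $\xi'$ and bounded by $1$. Letting $\varepsilon\to0$ gives
\[
\big|\Phi\big(k(\xi+b)\kappa(f_1)\big)\big|\leq\int_0^1\Theta_{\alpha,ks}(\xi,v)\,dv.
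\]
Now let $\alpha\to0$ and use Lemma~\ref{lm:slope}.
\end{proof}

\section{IETs with lattice orbits}\label{se:lattice}
For an integer $a\geq1$ let $\Lambda>1$ be the leading eigenvalue of
\[
\mathsf M=\begin{pmatrix}1&1\\a&a+1\end{pmatrix}=\begin{pmatrix}1&0\\1&1\end{pmatrix}^a\begin{pmatrix}1&1\\0&1\end{pmatrix},
\]
and put $\alpha=1/\Lambda$. The vector $(\alpha,1-\alpha)$ is a leading eigenvector of $\mathsf M$. The number $\alpha$ is a quadratic irrational, and it tends to $0$ as $a\to\infty$.

\begin{tw}\label{tw:lattice}
For each $\alpha$ of this form, almost every IET has lattice orbits of slope $\alpha$.
\end{tw}

We need two lemmas on discrepancy. The first is a weak, uniform form of Zorich's deviation estimate~\cite{Zo97}. We include a proof of the form we use.

\begin{lm}\label{lm:zorich}
For almost every IET $S$ there are $K>0$ and $\eta\in(0,1)$ such that $\Disc_N(S)\leq KN^{1-\eta}$ for all $N\geq1$.
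\end{lm}
\begin{proof}
By~\cite{Zo96}, the accelerated Rauzy induction has an ergodic invariant probability measure equivalent to Lebesgue measure, and the logarithm of the norm of its cocycle is integrable. So for almost every $S$, the towers of step $n$ have heights at most $e^{c_1n}$ for some $c_1>0$. Some finite block of steps has a strictly positive matrix (see~\cite{Yo}), and by the ergodic theorem it occurs with positive frequency. For large $n$, the number of its disjoint occurrences is thus at least a constant times $n$, both among the first $n$ steps and among the next $n$.

Each occurrence at least doubles the smallest height. Hence the floors of the towers of step $n$ have length $O(e^{-cn})$ for some $c>0$. Each occurrence also contracts the Hilbert metric of the positive cone by a fixed factor, while the other steps do not expand it. So, decreasing $c$ if necessary, we see that the matrix of the steps from $n$ to $2n$ maps the positive cone onto a cone of diameter $O(e^{-cn})$. This cone contains the length vector of step $n$. Its edges record the numbers of visits of the towers of step $2n$ to the intervals of step $n$.

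It follows that an orbit climbing a tower of step $2n$, of height $H$, visits each floor $J$ of step $n$ exactly $H|J|(1+O(e^{-cn}))$ times. It therefore visits any interval $A$ exactly $H|A|+O(He^{-cn})$ times. Every orbit segment consists of complete climbs and at most two incomplete ones. Thus $\Disc_N(S)=O(Ne^{-cn}+e^{2c_1n})$. Take $n=\lfloor(\log N)/(4c_1)\rfloor$.
\end{proof}

Fix $r\geq2$ and any pair of orders of $r-2$ intervals, not necessarily irreducible. For $\ell\in\R_{>0}^{r-2}$ with sum of coordinates $|\ell|$, let $P_\ell$ be the corresponding exchange of $[0,|\ell|)$, extended by the identity. If $r=2$, then $|\ell|=0$ and $P_\ell$ is the identity. For $0<p<1$ and $|\ell|<1$ define
\[
S_{p,\ell}\colon\R/\Z\to\R/\Z,\qquad S_{p,\ell}(y)=P_\ell(\{y-p\}).
\]

\begin{lm}\label{lm:uniform}
There are $K>0$ and $\eta\in(0,1)$ such that, for every $\varepsilon>0$, the set of $(p,\ell)\in\R^{r-1}$ satisfying $|p-\alpha|+|\ell|<\varepsilon$ and
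\begin{equation}\label{eq:disc}
\Disc_N(S_{p,\ell})\leq KN^{1-\eta}\quad\text{for all }N\geq1
\end{equation}
has positive Lebesgue measure.
\end{lm}
\begin{proof}
Let $R_{p,q}$ be the rotation by $-p$ on $[0,p+q)$, viewed as the exchange of $[0,p)$ and $[p,p+q)$. If $p>|\ell|$, then $R_{p,q}\circ P_\ell$ is an exchange of $r$ intervals with lengths $(\ell,p-|\ell|,q)$. It moves the last interval to the first place, so its pair is irreducible. By Lemma~\ref{lm:zorich}, there is a compact set of parameters $(p,q,\ell)$, of positive measure, on which
\[
\Disc_N(R_{p,q}\circ P_\ell)\leq K_0N^{1-\eta_0}
\]
with fixed $K_0$ and $\eta_0\in(0,1)$. All constants below are uniform on this set and independent of $m$ and $N$.

Put $(p_m,q_m)^{\mathsf T}=\mathsf M^m(p,q)^{\mathsf T}$ and $S_m=R_{p_m,q_m}\circ P_\ell$. The first return map to $[0,p+q)$ of each of $R_{p+q,q}$ and $R_{p,p+q}$ is $R_{p,q}$. By induction the same holds for $R_{p_m,q_m}$. Since $P_\ell$ is the identity outside $[0,p+q)$, the map $S_m$ is a tower over $R_{p,q}\circ P_\ell$. The return time is constant on each of the $r$ exchanged intervals and is $O(\Lambda^m)$, and the floors over these intervals are intervals.

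Take the indicator of an interval, subtract its mean, and sum it up to the first return. The result is a function on $[0,p+q)$ with zero mean and variation $O(\Lambda^m)$. The two incomplete passages at the ends of an orbit segment contribute $O(\Lambda^m)$. Koksma's inequality gives
\begin{equation}\label{eq:long}
\Disc_N(S_m)=O(\Lambda^mN^{1-\eta_0}).
\end{equation}

Now rescale the domain of $S_m$ to a circle of length $1$. We have $p_m+q_m\asymp\Lambda^m$ and $p_m-\alpha(p_m+q_m)=O(1)$. So $S_m$ is uniformly $O(\Lambda^{-m})$-close to the rotation by $-\alpha$. If $N\leq\Lambda^{m/2}$, an orbit segment of length $N$ stays within $O(1/N)$ of an orbit of this rotation. The rotation has discrepancy $O(\log(N+1))$, because $\alpha$ has bounded partial quotients~\cite{KN}. Hence
\[
\Disc_N(S_m)=O(N^{1/2})\qquad(N\leq\Lambda^{m/2}).
\]
Cutting longer segments into blocks of length $\lfloor\Lambda^{m/2}\rfloor$, we get
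\begin{equation}\label{eq:middle}
\Disc_N(S_m)=O(N\Lambda^{-m/4})\qquad(N\geq\Lambda^{m/2}).
\end{equation}
For $N\geq\Lambda^{m/2}$, use~\eqref{eq:long} if $\Lambda^m\leq N^{\eta_0/2}$ and~\eqref{eq:middle} otherwise. In all cases $\Disc_N(S_m)=O(N^{1-\eta_0/8})$.

The rescaled map $S_m$ is conjugate by a rotation to $S_{p',\ell'}$, where $(p',\ell')=(p_m,\ell)/(p_m+q_m)$. Such a conjugacy preserves discrepancy. For each $m$ the parameters $(p',\ell')$ fill a set of positive measure, since they arise from our compact set by an invertible linear map followed by projectivization. They tend uniformly to $(\alpha,0)$ as $m\to\infty$.
\end{proof}

We recall some facts on translation surfaces; see~\cite{Ve,Yo}. Marked points with angle $2\pi$ are allowed.
\begin{itemize}
\item[(S1)] Let $\bpi$ be irreducible. Let $\tau\in\R^r$ have positive proper partial sums in the order $\pi_0$ and negative ones in the order $\pi_1$. Such $\tau$ form a non-empty open cone. The vectors $(\lambda_k,\tau_k)$ define a translation surface $X(\bpi,\lambda,\tau)$. When the two broken lines formed by these vectors in the two orders bound a polygon, the surface is obtained by gluing corresponding sides, and the marked points are the vertices. The surface contains a horizontal segment $I$ of length $\sum\lambda_k$, with no marked point in its interior, on which the vertical flow induces the IET $(\bpi,\lambda)$. Each of $\beta_0,\dots,\beta_r$ is a marked point or is joined to one by a vertical segment.
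\item[(S2)] The surfaces coming from one Rauzy class lie in one connected component of a stratum, on which $(\lambda,\tau)$ are local period coordinates. Every Rauzy class contains a \emph{standard} pair, in which the first interval becomes the last and the last becomes the first~\cite{Ra}.
\item[(S3)] On the surfaces of area one in such a component, the flow $\operatorname{diag}(e^t,e^{-t})$ is ergodic for a finite invariant measure in the Lebesgue class~\cite{Ma,Ve}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{tw:lattice}]
Fix an irreducible pair $\bpi$.

\emph{Step 1: model surfaces.} Choose a standard pair in the Rauzy class of $\bpi$, and number its intervals $1,\dots,r$ in their order before the exchange. Consider the surface $Y$ given by this pair and the vectors
\[
\zeta_1=(1,\,p+|\ell|),\qquad\zeta_k=(\epsilon_k,-\ell_k)\quad(1<k<r),\qquad\zeta_r=(\epsilon_r,\,|\ell|-1).
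\]
Here $p$ is close to $\alpha$, and the $\ell_k$ and $\epsilon_k$ are small and positive. Put $\epsilon=\sum\epsilon_k$. The polygon $Q$ of $Y$ is close to the parallelogram with vertices
\begin{equation}\label{eq:corners}
(0,0),\quad(0,-1),\quad(1,\alpha),\quad(1,\alpha-1),
\end{equation}
and each vertex of $Q$ is close to one of these points.

The two sides $\zeta_1$ differ by the translation $(\epsilon,-1)$. Gluing them gives a cylinder, which is the quotient of the strip $\bigcup_{m\in\Z}(Q+m(\epsilon,-1))$ by this translation. The second coordinate, which we call the height, is defined on the cylinder modulo $1$. Every horizontal segment joining the two boundaries of the cylinder meets
\[
V=\{\tfrac12\}\times[-\tfrac12,\tfrac12)
\]
exactly once.

On the right boundary, the sides $\zeta_2,\dots,\zeta_{r-1}$ occupy the heights $[p,p+|\ell|]$. On the left boundary they occupy $[0,|\ell|]$, in a possibly different order. The gluing of $\zeta_r$, from right to left, subtracts $p$ from the height. Thus the return map of the horizontal flow to $V$ is $S_{p,\ell}$, for a pair of orders determined by the standard pair. It does not depend on the $\epsilon_k$. The return time $t(y)$ is piecewise constant, with a number of pieces bounded in terms of $r$, and $t(y)=1+O(\epsilon)$.

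\emph{Step 2: recurrence.} By Lemma~\ref{lm:uniform}, for each large $n$ there is a compact set $\mathcal E_n$ of parameters $(p,\ell,\epsilon_2,\dots,\epsilon_r)$, of positive measure, on which~\eqref{eq:disc} holds and $|p-\alpha|+|\ell|+\epsilon<1/n$. The constants $K,\eta$ do not depend on $n$. The images of the corresponding surfaces under positive diagonal matrices form a set of positive measure in the stratum.

By (S2), (S3) and Fubini's theorem, for almost every $\lambda$ with $\sum\lambda_k=1$ there is $\tau$ such that $X=X(\bpi,\lambda,\tau)$ has the following property. For each large $n$, some surface $\operatorname{diag}(L,L')X$ is isomorphic to a model surface $Y$ with parameters in $\mathcal E_n$, and $L$ and $1/L'$ can be taken as large as we wish.

Fix such $\lambda$ and $\tau$, and let $T=(\bpi,\lambda)$. In $Y$, the segment $I$ has length $L$, and the points $\beta_l$ are within $O(L')$ of marked points. Since $\mathcal E_n$ is compact, we can choose $L>n$ and $L'$ so small that every representative of every $\beta_l$ in $Q$ is within $1/n$ of a vertex. From now on the dependence on $n$ is implicit, and $o(1)$ refers to $n\to\infty$.

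\emph{Step 3: the orbit.} The points of $I\cap V$, taken in increasing order of height in $[-\frac12,\frac12)$, form an orbit segment $x,Tx,\dots,T^{h-1}x$. We check Definition~\ref{df:lattice} for $x_n=x$ and $h_n=h$.

Taken instead in their order along $I$, these points have heights $y_0,y_1,\dots$ which form an orbit of $S_{p,\ell}$. The gaps between them, measured in $Y$, are $t(y_0),t(y_1),\dots$, and the two end pieces of $I$ have length at most $2$. Let $\bar t=1+o(1)$ be the mean of $t$. If an interval $A\subset[0,1)$ contains exactly $N$ of the points, then~\eqref{eq:disc} and Koksma's inequality give
\[
L|A|=N\bar t+O((N+1)^{1-\eta}).
\]
In particular $L=h\bar t(1+O(h^{-\eta}))$. So $h/L\to1$, and (ii) follows. As $N\leq h$, we also get
\begin{equation}\label{eq:count}
h|A|=N+O((N+1)^{1-\eta}),\qquad N+1\asymp1+h|A|.
\end{equation}

The points $T^ix$ with $0\le i<m$ are those lying in some initial subsegment $V_m$ of $V$. By~\eqref{eq:disc},
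\[
\#\{0\le i<m:T^ix\in A\}=N|V_m|+O(N^{1-\eta}).
\]
For $A=[0,1)$ this says that $|V_m|=m/h+O(h^{-\eta})$. Together with~\eqref{eq:count}, these two estimates give (iii).

The upward continuation $\{\frac12\}\times[\frac12,\frac32)$ of $V$ is identified with $V+(\epsilon,0)$. No endpoint of $I$ lies between $V$ and $V+(\epsilon,0)$. So $I$ meets this continuation exactly at the translates of the points of $I\cap V$. The lowest of them is $T^hx$. Thus $T^hx=x+\epsilon/L$, which gives (i).

Finally, let $\beta\in\{\beta_0,\dots,\beta_r\}$. It is within $o(1)$ of one of the points~\eqref{eq:corners}. So it lies near the left boundary of the cylinder at height $o(1)$, or near the right boundary at height $\alpha+o(1)$. The map $S_{p,\ell}$ is uniformly $o(1)$-close to the rotation by $-\alpha$, and $t=1+o(1)$. In both cases, therefore, the point of $I\cap V$ labelled $j$ has signed distance $j+\frac12+o(1)$ from $\beta$ along $I$, and height $-j\alpha+o(1)$ modulo $1$. By the estimate for $|V_m|$, a point $T^ix$ of height $y\in[-\frac12,\frac12)$ satisfies $i/h=y+\frac12+o(1)$. Since $h/L\to1$ and $\frac12-j\alpha\notin\Z$, we obtain (iv).
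\end{proof}

\section{From the inequality to spectral disjointness}\label{se:end}

\subsection{A strict mean value inequality}
\begin{lm}\label{lm:modulus}
For $\re z>0$,
\begin{equation}\label{eq:modulus}
|\Phi(z)|^2=\frac2\pi\,\re\Big(\frac1z\Big)\cdot\frac{\cosh(\pi\re z)-\cos(\pi\im z)}{\sinh(\pi\re z)}.
\end{equation}
\end{lm}
\begin{proof}
Write $z=x+\ii y$. Cauchy's beta integral~\cite[5.12.5]{NIST} gives
\[
\Phi(z)=\frac{2^{-\ii x}\,\Gamma(1+\ii x)}{\Gamma\big(1+\frac{\ii x+y}2\big)\,\Gamma\big(1+\frac{\ii x-y}2\big)}.
\]
Put $\zeta=(y+\ii x)/2$. The denominator has modulus $|\Gamma(1+\zeta)\Gamma(1-\zeta)|=|\pi\zeta/\sin\pi\zeta|$. It remains to use
\[
|\Gamma(1+\ii x)|^2=\frac{\pi x}{\sinh\pi x},\qquad|\sin\pi\zeta|^2=\frac{\cosh\pi x-\cos\pi y}2.\qedhere
\]
\end{proof}

\begin{lm}\label{lm:strict}
Let $f$ be a symmetric logarithmic roof and let $\xi\neq0$. Put $\gamma(f)=\re(1/\kappa(f))>0$ and
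\[
A(u)=\left(\frac{2\gamma(f)}{\pi|\xi|u}\right)^{1/2}.
\]
Then, as $u\to\infty$,
\begin{equation}\label{eq:first}
|\Phi(u\xi\kappa(f))|=A(u)(1+o(u^{-2})),\qquad B_f(\xi,u)\leq A(u)(1+o(u^{-2})).
\end{equation}
If $u_n\to\infty$ and $\{u_n\}\to\theta\in(0,1)$, then for all large $n$
\begin{equation}\label{eq:strict}
B_f(\xi,u_n)<|\Phi(u_n\xi\kappa(f))|.
\end{equation}
\end{lm}
\begin{proof}
We drop $f$ from the notation. Since $\Phi(-z)=\overline{\Phi(z)}$, we may assume that $\xi>0$. The last factor in~\eqref{eq:modulus} is $1+O(e^{-\pi\re z})$ for $\re z\geq1$, uniformly in $\im z$. This gives the first formula in~\eqref{eq:first}. As $\re(u\xi\kappa+\xi C\chi_{\{u\}})\geq\xi C(u-1)$, it also gives
\[
B(\xi,u)=A(u)(1+o(u^{-2}))\int_0^1\sqrt{R_u}\,dw,\qquad R_u=\frac1\gamma\re\frac1{\kappa+C\chi_{\{u\}}/u}.
\]
For $u>1$, the function $\kappa+C\chi_{\{u\}}/u$ extends holomorphically to the disc, with value $\kappa$ at the centre and real part at least $C(1-1/u)$. Its reciprocal is bounded and holomorphic. The mean value property gives $\int_0^1R_u\,dw=1$. Hence
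\begin{equation}\label{eq:defect}
\int_0^1\sqrt{R_u}\,dw=1-\frac12\int_0^1\big(\sqrt{R_u}-1\big)^2\,dw.
\end{equation}
This proves the second formula in~\eqref{eq:first}.

If $\{u_n\}\to\theta\in(0,1)$, then $\chi_{\{u_n\}}\to\chi_\theta$ almost everywhere, and so
\[
u_n\big(\sqrt{R_{u_n}}-1\big)\to-\frac C{2\gamma}\re\frac{\chi_\theta}{\kappa^2}\quad\text{almost everywhere}.
\]
The limit is a non-trivial real linear combination of $\re\chi_\theta$ and $\im\chi_\theta$. The first of these functions is bounded and non-zero, and the second is essentially unbounded. So the limit does not vanish almost everywhere. By Fatou's lemma and~\eqref{eq:defect}, there is $c>0$ such that $\int_0^1\sqrt{R_{u_n}}\,dw\leq1-cu_n^{-2}$ for large $n$. This proves~\eqref{eq:strict}.
\end{proof}

\subsection{Spectral disjointness of special flows}
\begin{tw}\label{tw:special}
For almost every IET $T$ of $r\geq2$ intervals the following holds. Let $f_1,f_2$ be symmetric logarithmic roofs over $T$, let $\sigma_1,\sigma_2$ be the maximal spectral types of $T^{f_1},T^{f_2}$, and let $b\in\R$. Then $\sigma_1\perp\sigma_2*\delta_b$ unless
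\[
b=0,\qquad\bar f_1=\bar f_2,\qquad C(f_1)=C(f_2)\qquad\text{and}\qquad|D(f_1)|=|D(f_2)|.
\]
\end{tw}
\begin{proof}
By Theorem~\ref{tw:lattice}, almost every $T$ satisfies the assumptions of Theorem~\ref{tw:ineq}. Write $C_j,D_j,\kappa_j,\gamma_j$ for the constants of $f_j$, and put $s=\bar f_1/\bar f_2$.

Suppose that $\sigma_1$ and $\sigma_2*\delta_b$ are not mutually singular. Then there is a probability measure $\nu\ll\sigma_2$ with $\nu*\delta_b\ll\sigma_1$. It has no atoms, so the set $\Xi=\supp\nu\setminus\{0,-b\}$ is uncountable. Apply Theorem~\ref{tw:ineq} twice, the second time with the roofs interchanged and with $\nu*\delta_b$ and $-b$ in place of $\nu$ and $b$. For $\xi\in\Xi$ and $k\geq1$ we get
\begin{equation}\label{eq:two}
|\Phi(k(\xi+b)\kappa_1)|\leq B_{f_2}(\xi,ks),\qquad|\Phi(k\xi\kappa_2)|\leq B_{f_1}(\xi+b,k/s).
\end{equation}
Let $k\to\infty$ and use~\eqref{eq:first}. This gives
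\[
\frac{\gamma_1}{|\xi+b|}\leq\frac{\gamma_2}{s|\xi|},\qquad\frac{\gamma_2}{|\xi|}\leq\frac{s\gamma_1}{|\xi+b|}.
\]
So $s^2\gamma_1^2\xi^2=\gamma_2^2(\xi+b)^2$ for infinitely many $\xi$. It follows that $b=0$ and $s\gamma_1=\gamma_2$.

Suppose that $s\notin\Z$, and fix $\xi\in\Xi$. Choose integers $k_n\to\infty$ with $\{k_ns\}\to\{s\}\in(0,1)$, and put $u_n=k_ns$. Let $A$ be the function from Lemma~\ref{lm:strict} for $f_2$. Since $s\gamma_1=\gamma_2$, formula~\eqref{eq:first} for $f_1$ gives
\[
|\Phi(k_n\xi\kappa_1)|=A(u_n)(1+o(u_n^{-2})).
\]
On the other hand, the proof of~\eqref{eq:strict} shows that
\[
B_{f_2}(\xi,u_n)\leq A(u_n)\big(1-cu_n^{-2}+o(u_n^{-2})\big)
\]
with $c>0$. This contradicts the first inequality in~\eqref{eq:two}. Hence $s\in\Z$. By symmetry $1/s\in\Z$. Therefore $s=1$ and $\gamma_1=\gamma_2$.

Since $\chi_0=0$, the inequalities~\eqref{eq:two} with $k=1$ now say that $|\Phi(\xi\kappa_1)|=|\Phi(\xi\kappa_2)|$ on $\Xi$. Both sides are even in $\xi$. By~\eqref{eq:modulus}, the real-analytic functions
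\[
g_j(\xi)=\frac{e^{-\pi C_j\xi}-\cos D_j\xi}{\sinh\pi C_j\xi},\qquad j=1,2,
\]
agree on an uncountable subset of $(0,\infty)$, hence on all of it. As $\limsup_{\xi\to\infty}\xi^{-1}\log|g_j(\xi)|=-\pi C_j$, we get $C_1=C_2$. Then $\cos D_1\xi=\cos D_2\xi$ for all $\xi$, so $|D_1|=|D_2|$.
\end{proof}

\subsection{The absence of spectral self-similarities}
By Section~\ref{se:rep}, for almost every $\omega$ the base transformation $T$ satisfies the conclusion of Theorem~\ref{tw:special}. Fix such an $\omega$. Recall that $T$ does not depend on the area form.

\begin{proof}[Proof of Theorem~\ref{tw:time}]
The two flows are isomorphic to special flows over $T$ under symmetric logarithmic roofs. Apply Theorem~\ref{tw:special} with $b=0$, and use~\eqref{eq:invariants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tw:main}]
Let $\cT$ be isomorphic to $T^f$, and let $\sigma$ and $\sigma'$ be the maximal spectral types of $\cT\circ s$ and $\cT\circ s'$. Reversing time does not change the maximal spectral type. So $\sigma$ and $\sigma'$ are also the types of $T^{f/|s|}$ and $T^{f/|s'|}$. These two roofs have different integrals. By Theorem~\ref{tw:special},
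\[
\sigma\perp\sigma'*\delta_b\qquad\text{for every }b\in\R.
\]
For $b=0$ this is the spectral disjointness of the two flows.

Taking all $b\in2\pi\Z$, we find a Borel set $A$ of full $\sigma$-measure with $\sigma'(A+2\pi\Z)=0$. So the images of $\sigma$ and $\sigma'$ under $\xi\mapsto e^{\ii\xi}$ are mutually singular. These images are the maximal spectral types of $T_s$ and $T_{s'}$.
\end{proof}

\end{document}
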